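\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}

\title{Mengerian graphs: structure, travel times and linear-time recognition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multigraph is Mengerian if, however times are assigned to its edges, the maximum number of internally disjoint temporal $s,t$-paths equals the minimum size of a temporal $s,t$-cut. Ibiapina and Silva characterized these graphs by three forbidden structures, for non-strict paths, and recognized them in time $O(mn^3)$.

We give an explicit description of Mengerian graphs by two conditions on their cycles. From it we deduce that the same three structures are the only obstructions for strict paths and for edges with arbitrary travel times, and that Mengerian graphs can be recognized in linear time. We also solve the problem posed by Ibiapina and Silva on the multiedge version of Menger's Theorem: it holds exactly when six graphs are excluded, and this too can be tested in linear time. Finally, for prescribed terminals, we characterize when equality holds for every choice of the vertices that paths may share.
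\end{abstract}

\section{Introduction}

In a temporal graph each edge is available at a given time, and a path must take its edges in chronological order. Much of classical connectivity theory breaks down under this restriction. Berman~\cite{B96} showed that Menger's Theorem survives for edge disjoint paths but fails for vertex disjoint ones. Kempe, Kleinberg and Kumar~\cite{KKK} then asked on which graphs the vertex version holds for all assignments of times. They called these graphs \emph{Mengerian}, and proved that a simple graph is Mengerian exactly when it contains no subdivision of the gem.

A link that is available several times is modeled by parallel edges, and then there are further obstructions. Each of the following graphs contains a path $(s,u,v,t)$.
\begin{itemize}
\item $\F_1$ has two more vertices $w,w'$, joined by two parallel edges, and the edges $ws$, $wt$, $w'u$, $w'v$.
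\item $\F_2$ has two more vertices $w,w'$, joined by two parallel edges, and the edges $ws$, $wu$, $w'v$, $w't$.
\item $\F_3$, the \emph{gem}, has one more vertex $w$, adjacent to $s,u,v,t$.
\end{itemize}
An m-topological minor is a topological minor in which parallel edges are subdivided together; see Section~\ref{sec:defs}.

\begin{theorem}[Ibiapina and Silva~\cite{IS}]\label{thm:IS}
A graph is Mengerian if and only if it has none of $\F_1,\F_2,\F_3$ as an m-topological minor. For a graph with $n$ vertices and $m$ edges, this can be decided in time $O(mn^3)$.
\end{theorem}

Theorem~\ref{thm:IS} concerns non-strict paths, on which crossing an edge takes no time. It describes Mengerian graphs only through what they exclude, and its algorithm relies on a general topological minor test. In this paper we remove these three limitations.

\paragraph{Our Results.}
A \emph{timing} of a graph $G$ gives each edge $e$ an integer departure time $\lambda(e)\ge1$ and an integer travel time $\delta(e)\ge 0$. A path is \emph{temporal} if $\lambda(e)+\delta(e)\le\lambda(e')$ whenever $e'$ follows $e$ on it. Non-strict paths correspond to $\delta\equiv0$, and strict paths to $\delta\equiv1$.

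Given distinct vertices $s,t$, we first delete all edges between them. We then let $p(s,t)$ be the maximum number of internally vertex disjoint temporal $s,t$-paths. We let $c(s,t)$ be the minimum size of a \emph{temporal $s,t$-cut}, that is, of a subset of $V(G)\setminus\{s,t\}$ meeting all temporal $s,t$-paths. Thus $G$ is Mengerian if $p(s,t)=c(s,t)$ for all $s,t$ and all timings with $\delta\equiv 0$.

Let $U(G)$ be the underlying simple graph of $G$. A \emph{thread} of a subgraph $B\subseteq U(G)$ is a path whose two ends have degree at least~$3$ in $B$ and whose internal vertices have degree~$2$ in $B$. A path of $U(G)$ is \emph{thick} if each of its edges has multiplicity at least~$2$ in $G$.

\begin{theorem}\label{thm:main}
The following are equivalent for every graph $G$.
\begin{enumerate}[label=(\alph*)]
\item $p(s,t)=c(s,t)$ for all $s,t$ and all timings.
\item The equality holds for all $s,t$ and all timings with $\delta\equiv0$.
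\item The equality holds for all $s,t$ and all timings with $\delta\equiv1$.
\item $G$ has none of $\F_1,\F_2,\F_3$ as an m-topological minor.
\item Every $2$-connected block $B$ of $U(G)$ satisfies the following.
\begin{enumerate}[label=(C\arabic*)]
\item For every vertex $x$ of degree at least~$4$ in $B$, some vertex other than $x$ lies on all cycles of $B$ through $x$.
\item For every thick thread of $B$, with ends $x$ and $y$ in either order, every cycle of $B$ through $x$ contains $y$ or a neighbor of $y$ other than $x$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The equivalence of (b) and (d) is the characterization in Theorem~\ref{thm:IS}. We do not use that theorem, so we also obtain a new proof of it.

Ibiapina and Silva~\cite{IS} asked whether the multiedge version of Menger's Theorem can be characterized by forbidden structures. In this version no two paths may use edges with the same pair of endpoints, and a cut is a set of multiedges. Let $p^*(s,t)$ and $c^*(s,t)$ be the corresponding parameters. The answer involves six graphs. The graph $\M_1$ consists of two parallel edges $xy$ and two vertices $s,t$, each adjacent to $x$ and $y$. For the others, start with two disjoint triangles $xsu$ and $ytv$ and two parallel edges $xy$. Then:
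\begin{itemize}
\item for $\M_2$, identify $u$ and $v$;
\item for $\M_3$, add the edge $uv$ (so that $\M_3\cong\F_2$);
\item for $\M_4$, add the edge $xv$;
\item for $\M_5$, add an $x,y$-path of length two;
\item for $\M_6$, m-subdivide $xy$ once and then add a single edge $xy$.
\end{itemize}

\begin{theorem}\label{thm:multi}
The following are equivalent for every graph $G$.
\begin{enumerate}[label=(\alph*)]
\item $p^*(s,t)=c^*(s,t)$ for all $s,t$ and all timings.
\item The equality holds for all $s,t$ and all timings with $\delta\equiv0$.
\item The equality holds for all $s,t$ and all timings with $\delta\equiv1$.
\item $G$ has none of $\M_1,\ldots,\M_6$ as an m-topological minor.
\item The graph $U_0$ obtained from $U(G)$ by deleting its bridges has no thick thread $T$ such that each end of $T$ has two neighbors in $U_0$ outside $T$.
\end{enumerate}
\end{theorem}

The structural conditions lead to recognition in optimal time.

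\begin{theorem}\label{thm:recog}
Given a graph with $n$ vertices and $m$ edges, the properties in Theorem~\ref{thm:main} and those in Theorem~\ref{thm:multi} can be decided in time $O(n+m)$.
\end{theorem}

Our last result is about prescribed terminals. A \emph{linked pair} $(P,Q,P')$ consists of edge disjoint $s,t$-paths $P,P'$ and a path $Q$ from a vertex $u$ of $P$ to a vertex $v$ of $P'$, such that $Q$ avoids $s$, $t$ and the edges of $P\cup P'$. We allow $Q$ to be a single vertex. The \emph{detour} of the linked pair is the walk $sPuQvP't$. The pair \emph{bypasses} a vertex $z$ if $z$ lies on $P$ and $P'$ but not on the detour.

For $W\subseteq V(G)\setminus\{s,t\}$, let $p_W(s,t)$ be the maximum number of edge disjoint temporal $s,t$-paths, no two of which share an internal vertex outside $W$. Let $c_W(s,t)$ be the minimum size of a set of edges and of vertices outside $W\cup\{s,t\}$ that meets all temporal $s,t$-paths. For $W=\emptyset$ these are $p(s,t)$ and $c(s,t)$.

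\begin{theorem}\label{thm:rooted}
Let $s,t$ be distinct vertices of $G$. Then $p_W(s,t)=c_W(s,t)$ for all $W$ and all timings if and only if no linked pair bypasses a vertex.
\end{theorem}

\paragraph{Related works and remarks.}
In~\cite{IS} only non-adjacent pairs $s,t$ are considered, whereas we delete the edges between $s$ and $t$. Some such convention is needed for the property to be closed under subgraphs, since $K_5$ contains the gem and has no non-adjacent pair. For $p^*$ and $c^*$ the convention is immaterial, as a multiedge $st$ adds one to both.

Several ingredients have precedents. Condition (C1) is a form of the decomposition lemma of~\cite{KKK}, and Jacob, Lochet and Paul~\cite{JLP} described graphs with no subdivided gem by means of SPQR trees. The last outcome of Lemma~\ref{lem:crossed} is the crossed structure of~\cite{IS}, and reducing a minimum counter-example along $2$-edge cuts is also an idea of that paper. A different notion of Mengerian graph, for paths that use disjoint sets of times, is characterized in~\cite{IS23}, where the multiedge cut problem is shown to be NP-complete. Other temporal versions of Menger's Theorem are studied in~\cite{ILMS,MMS}.

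For prescribed terminals and $W=\emptyset$ alone, our results fall short of a characterization. The condition in Theorem~\ref{thm:rooted} is then sufficient, but $\M_1$ shows that it is not necessary. The condition in the following problem is necessary, by Lemma~\ref{lem:linked}. We have not been able to prove that it is sufficient.

\begin{problem}
Fix $s,t$, and suppose that there is no linked pair whose paths $P,P'$ share an internal vertex and whose detour avoids all their common internal vertices. Does $p(s,t)=c(s,t)$ hold for every timing?
\end{problem}

Section~\ref{sec:defs} contains the definitions. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:nec} (necessity), \ref{sec:structure} (structure) and~\ref{sec:suff} (sufficiency). Theorems~\ref{thm:multi}, \ref{thm:rooted} and~\ref{thm:recog} are proved in Sections~\ref{sec:multi}, \ref{sec:rooted} and~\ref{sec:recog}, respectively.

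\section{Basic Definitions and Terminology}\label{sec:defs}

Graphs are finite and may have parallel edges, but no loops. A \emph{multiedge} is an edge of $U(G)$, and its \emph{multiplicity} is the number of edges of $G$ with the same endpoints. A multiedge of multiplicity~$1$ is \emph{thin}, and we identify it with its only edge. Degrees, cycles and $2$-connectivity always refer to $U(G)$, or to the subgraph of $U(G)$ under discussion. In particular, a cycle has at least three vertices. A \emph{branch vertex} is a vertex of degree at least~$3$. We write $uPv$ for the part of a path $P$ between $u$ and $v$.

To \emph{m-subdivide} a multiedge $xy$ of multiplicity $r$ is to replace it by a new vertex joined to each of $x$ and $y$ by $r$ edges. A graph $H$ is an \emph{m-topological minor} of $G$ if some subgraph of $G$ arises from $H$ by a sequence of m-subdivisions.

The vertices $s$ and $t$ are the \emph{terminals}. Two $s,t$-paths are \emph{disjoint} if they share no internal vertex. Every temporal $s,t$-walk contains a temporal $s,t$-path. Replacing $\lambda(e)$ by $N-\lambda(e)-\delta(e)$, for a large $N$, reverses all temporal paths. This \emph{time reversal} allows us to exchange $s$ and $t$.

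We use the edge version of Menger's Theorem, and recall the proof in order to cover our model.

\begin{theorem}[Berman~\cite{B96}]\label{thm:berman}
For every timing, the maximum number of edge disjoint temporal $s,t$-paths equals the minimum number of edges that meet all temporal $s,t$-paths.
\end{theorem}
\begin{proof}
Let $N$ exceed all values $\lambda(e)+\delta(e)$. Take nodes $(v,i)$ for $v\in V(G)$ and $1\le i\le N$, with arcs $(v,i)\to(v,i+1)$. For each edge $e$, add an arc $e^-\to e^+$ of capacity~$1$ and, for both endpoints $v$ of $e$, the arcs $(v,\lambda(e))\to e^-$ and $e^+\to(v,\lambda(e)+\delta(e))$. All other capacities are infinite. Apply the max-flow min-cut theorem to $(s,1)$ and $(t,N)$.
\end{proof}

\section{Proof of necessity of Theorem~\ref{thm:main}}\label{sec:nec}

All our counter-examples come from one construction, which follows the examples in~\cite{KKK,IS}.

\begin{lemma}\label{lem:linked}
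Let $(P,Q,P')$ be a linked pair in $G$, and let $\delta\equiv0$ or $\delta\equiv1$. There is a choice of $\lambda$ for which $P$, $P'$ and the detour are temporal, and $\{P,P'\}$ is the only pair of edge disjoint temporal $s,t$-paths.
\end{lemma}
\begin{proof}
Assign the times $2,3,4,\ldots$ to the edges of $P$, then to those of $Q$, and then to those of $P'$, each in order. Give time~$1$ to the remaining edges incident to $t$. Give every other edge a time larger than all previous ones. As there is no edge $st$, every temporal $s,t$-path lies in $P\cup Q\cup P'$. In this subgraph each terminal is incident to exactly two edges. So, of two edge disjoint temporal $s,t$-paths, one ends with the last edge of $P$. It uses only edges of $P$, and hence equals $P$. The other one starts with the first edge of $P'$, and likewise equals $P'$.
\end{proof}

Suppose that $G$ contains an m-subdivision of some $\F_i$. Let $Q$ be the path corresponding to $uv$, and let $P,P'$ correspond to
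\[
\begin{array}{lll}
(s,u,w',w,t), & (s,w,w',v,t) & \text{in }\F_1,\\
(s,u,w,w',t), & (s,w,w',v,t) & \text{in }\F_2,\\
(s,u,w,t), & (s,w,v,t) & \text{in }\F_3,
\end{array}
\]
using different parallel edges between $w$ and $w'$. The paths $P$ and $P'$ are not disjoint, and no internal vertex lies on both of them and on the detour. Lemma~\ref{lem:linked} gives $p(s,t)=1<c(s,t)$. Hence each of (b) and (c) implies (d). Trivially (a) implies both (b) and (c).

\section{The structure of Mengerian graphs}\label{sec:structure}

Here we prove that (d) and (e) are equivalent. The graphs $\F_i$ are $2$-connected, so we may fix a $2$-connected block $B$ of $U(G)$ and work inside it.

\begin{lemma}\label{lem:gem}
The following are equivalent: $B$ has no subdivision of the gem; no two cycles of $B$ meet in exactly one vertex; $B$ satisfies (C1).
\end{lemma}
\begin{proof}
The gem has two cycles meeting in exactly one vertex. Conversely, if cycles $C,C'$ meet exactly in $x$, add a shortest path of $B-x$ between the paths $C-x$ and $C'-x$. The result is a subdivided gem with $w=x$. Such cycles also violate (C1) at $x$.

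It remains to deduce (C1) from the second statement. Let $x$ have degree at least~$4$. By assumption, $B-x$ has no two vertex disjoint paths that each join two neighbors of $x$. Take a spanning tree $S$ of $B-x$. For each edge of $S$, exactly one of its two sides contains at least two neighbors of $x$. Orient the edge towards that side, and let $y$ be a sink. Each component of $S-y$ contains at most one neighbor of $x$. Hence the paths of $S$ from the neighbors of $x$ to $y$, which we call legs, meet only in $y$.

If some cycle through $x$ avoids $y$, then $B-x-y$ contains a path between two legs that is internally disjoint from all legs. It yields a path between two neighbors of $x$ that avoids $y$ and the other legs. Two further neighbors are joined by their legs, a contradiction.
\end{proof}

Call two branch vertices \emph{poles} if every cycle through one of them contains the other. In that case each component of the graph obtained by deleting them has exactly one edge to each of them.

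\begin{lemma}\label{lem:poles}
If $B$ satisfies (C1) and $x$ has degree at least~$4$, then there is a vertex $y$ of degree at least~$4$ such that $x,y$ are poles.
\end{lemma}
\begin{proof}
Let $y$ lie on all cycles through $x$. Each component of $B-x-y$ has exactly one edge to $x$ and at least one to $y$. So there are at least four internally disjoint $x,y$-paths. The only vertices common to all cycles formed by two of them are $x$ and $y$. Now apply (C1) to $y$.
\end{proof}

\begin{proof}[Proof that (d) implies (e)]
Lemma~\ref{lem:gem} gives (C1). Suppose that (C2) fails for a thick thread $T$ with ends $x,y$ and a cycle $C$ through $x$. Put $H=B-V(T)$ and $Q=C-x$, so that $Q$ is a path of $H$ containing no neighbor of $y$. Let $yy_1$ and $yy_2$ be two edges not in $T$.

Every cycle containing $T$ meets $Q$, as otherwise it meets $C$ exactly in $x$. Thus $y_1,y_2\ne x$. Since $B-y$ is connected, it also follows that $y_1$ and $y_2$ lie in the component of $H$ that contains $Q$.

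Suppose that $H$ has two vertex disjoint paths from $\{y_1,y_2\}$ to $Q$. With $C$, $T$, $yy_1$ and $yy_2$, they form an m-subdivision of $\F_1$, where $w=y$, $w'=x$, $s=y_1$ and $t=y_2$.

Otherwise, one vertex meets all paths of $H$ from $\{y_1,y_2\}$ to $Q$. Then $H$ has a $y_1,y_2$-path with at most one vertex in $Q$. Adding $y$ gives a cycle $C'$, which is disjoint from $C$ by Lemma~\ref{lem:gem}. Now $C$, $C'$, $T$ and a shortest path of $H$ from $Q$ to $C'-y$ form an m-subdivision of $\F_2$.
\end{proof}

\begin{proof}[Proof that (e) implies (d)]
By Lemma~\ref{lem:gem} there is no subdivided gem. An m-subdivision of $\F_1$ or $\F_2$ contains a thick path $P$ with ends $x\neq y$ and a cycle $C$ meeting $P$ exactly in $x$, such that $y$ has two neighbors outside $P\cup C$. Indeed, take $x=w'$ and $y=w$. Choose such a configuration in $B$ with $P$ shortest.

Let $z$ be the first branch vertex of $P$ after $x$. Then $xPz$ is a thick thread, so by (C2) the cycle $C$ contains a neighbor $z'\ne x$ of $z$. The edge $zz'$, an arc of $C$ and $xPz$ form a cycle $C'$. If $z\ne y$, then $zPy$ and $C'$ contradict the choice of $P$. So $z=y$, and $y$ has degree at least~$4$. By Lemma~\ref{lem:poles}, there is a vertex $y^*$ such that $y,y^*$ are poles. It is a branch vertex of $C'-y$, so it lies on $C$. But then $C$ contains $y^*$ and not $y$, a contradiction.
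\end{proof}

The next lemma is used both for sufficiency and for recognition.

\begin{lemma}\label{lem:crossed}
Let $B$ satisfy (C1) and (C2), and let $T$ be a thick thread whose ends $x,y$ are not poles. Then $x$ and $y$ have degree~$3$, and have neighbors $x_1,x_2$ and $y_1,y_2$, respectively, outside $T$. Either some $x_i$ equals some $y_j$, or the following holds.

The graph $H=B-V(T)$ is the union of three or four \emph{pieces} $H_{ij}$, where $i,j\in\{1,2\}$. The piece $H_{ij}$ is connected and meets $N=\{x_1,x_2,y_1,y_2\}$ in $\{x_i,y_j\}$. Distinct pieces meet only in $N$, and a vertex that lies in two pieces has exactly one edge in each.
\end{lemma}
\begin{proof}
Suppose that $x$ has degree at least~$4$, and let $x,x^*$ be poles. Then $x^*\ne y$, and $T-x$ lies in a component $D$ of $B-x-x^*$. Some cycle through $x$ avoids $D$, so $y$ is adjacent to $x^*$ by (C2). The only edges leaving $D$ are then $yx^*$ and the first edge of $T$. As $y$ has a third edge, it is a cut vertex, a contradiction. Hence $x$ has degree~$3$, and so does $y$.

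If $xy$ were an edge outside $T$, then $x,y$ would be poles. So $x_1,x_2,y_1,y_2$ lie in $H$. Each component of $H$ has an edge to $x$ and an edge to $y$, so $x,y$ would also be poles if $H$ were disconnected. Thus $H$ is connected.

Assume that $|N|=4$. By (C2), every $x_1,x_2$-path of $H$ meets $\{y_1,y_2\}$, and every $y_1,y_2$-path of $H$ meets $\{x_1,x_2\}$. By $2$-connectivity, each component of $H-N$ is therefore adjacent to exactly one $x_i$ and exactly one $y_j$. Let $H_{ij}$ consist of these components with their incident edges, together with the edge $x_iy_j$ if it exists. Discard the empty ones. At least three remain, since $H$ is connected.

Finally, suppose that $x_1$ lies in two pieces and has two edges in $H_{11}$. As $H_{11}-x_1$ is connected, $H_{11}$ has a cycle through $x_1$. Another cycle is formed by $T$, $xx_1$, $yy_2$ and a path of $H_{12}$. The two meet exactly in $x_1$, contrary to Lemma~\ref{lem:gem}. The other cases are symmetric.
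\end{proof}

\section{Proof of sufficiency of Theorem~\ref{thm:main}}\label{sec:suff}

We prove that (d) implies (a). Suppose not. Choose a graph $G$ satisfying (d), non-adjacent terminals $s,t$ and a timing with $p(s,t)<c(s,t)=k$, such that $|V(G)|+|E(G)|$ is minimum. Write $U=U(G)$. Clearly $k\ge2$.

Condition (d) passes to subgraphs, so equality holds in every proper subgraph of $G$, under every timing. This has two consequences. First, for every vertex $z\ne s,t$, there are $k-1$ disjoint temporal $s,t$-paths avoiding $z$. Second, for every edge $e$, the graph $G-e$ has a temporal $s,t$-cut $S_e$ of size less than $k$. Some temporal $s,t$-path of $G$ avoids $S_e$, and so:
\begin{itemize}
\item[($\star$)] For every edge $e$, there is a temporal $s,t$-path through $e$ whose vertex set contains no temporal $s,t$-path avoiding $e$.
\end{itemize}

Every edge lies on an $s,t$-path and no single vertex separates $s$ from $t$, so $U$ is $2$-connected. By Section~\ref{sec:structure}, it satisfies (C1) and (C2). The graph $G-s-t$ is connected, because both parameters are additive over its components. Consequently $U$ is not a cycle, and no thread contains both terminals.

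\begin{claim}\label{cl:cut}
$U$ has no $2$-edge cut with a cycle on each side.
\end{claim}
\begin{proof}
Suppose that it has one. Its two edges lie on different threads, each with one end on each side. These threads have no common end, since that would be a cut vertex. Let $x,y$ be the ends of one of them. Two further edges at $x$ lie on a common cycle. This cycle avoids both threads except for their ends on the side of $x$, so it contains neither $y$ nor a neighbor of $y$ other than $x$. By (C2) the thread is not thick, and the same holds for the other thread. Sliding the cut along the threads, we may assume that it consists of thin edges $e,f$. Let $A$ and $A'$ be its sides.

Suppose that one side, say $A$, contains no terminal. By ($\star$), some temporal path enters $A$ by one of these edges, say $e$, follows a path $R$ in $A$, and leaves by $f$. Every temporal $s,t$-path that meets $A$ can be rerouted along $R$. This is clear if it uses $e$ first. If it uses $f$ first, then $e$, $f$ and all edges of $R$ have the same departure time and travel time zero, so $R$ can be traversed backwards.

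Let $g$ be an edge inside $A$ that is not on $R$. Rerouting a temporal path that avoids $S_g$ shows that $S_g$ meets $A$. Replace $S_g\cap A$ by the endpoint of $e$ in $A$. The result is a temporal $s,t$-cut of $G$ of size less than $k$, a contradiction.

So we may assume that $s\in A$ and $t\in A'$. Then $k=2$. Take two disjoint $s,t$-paths of $G$, ignoring times, and let $G'$ be their union with $G[A]$. It is a proper subgraph, since $A'$ contains a cycle. Retime the edges of the two paths inside $A'$ so that they come after all other edges, in order towards $t$. The part of any temporal $s,t$-path of $G$ up to $e$ or $f$ then extends to a temporal $s,t$-path of $G'$.

No vertex of $A$ is a temporal cut of $G'$, as it would be one of $G$. No vertex of $A'$ is one either, since both $e$ and $f$ lie on temporal $s,t$-paths. So $G'$ has two disjoint temporal $s,t$-paths. Hence $G$ has two temporal paths from $s$, ending with $e$ and with $f$, that share only $s$ inside $A$. By time reversal, it has two temporal paths to $t$, starting with $e$ and with $f$, that share only $t$ inside $A'$. Gluing them along $e$ and $f$ gives $p(s,t)\geq2$, a contradiction.
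\end{proof}

\begin{claim}\label{cl:short}
No temporal $s,t$-path has exactly one internal branch vertex.
\end{claim}
\begin{proof}
Suppose that $P$ has exactly one, $z$. Every $s,t$-path through an internal vertex of $P$ contains $z$. So $P$ and $k-1$ disjoint temporal paths avoiding $z$ are $k$ disjoint temporal paths.
\end{proof}

\begin{claim}\label{cl:cubic}
$U$ is a subdivision of a simple $3$-connected cubic graph $K$.
\end{claim}
\begin{proof}
If $U$ has a vertex of degree at least~$4$, then by Lemma~\ref{lem:poles} and Claim~\ref{cl:cut} it consists of two vertices $x,y$ joined by threads. Otherwise Claim~\ref{cl:cut} shows that $U$ is a subdivision of a $3$-edge-connected cubic multigraph. Such a multigraph is simple and $3$-connected unless it has only two vertices $x,y$.

It remains to exclude the case of two branch vertices $x,y$. Here $s$ and $t$ are internal to different threads. A temporal $s,t$-path avoiding $y$ then contradicts Claim~\ref{cl:short}.
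\end{proof}

From now on we identify the threads of $U$ with the edges of $K$, and describe an $s,t$-path by listing its terminals and branch vertices.

\begin{claim}\label{cl:threads}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item Every multiedge of a thread that contains a terminal is thin.
\item If $z\ne s,t$ is a branch vertex, one thread at $z$ contains $s$ and another contains $t$, then the third thread at $z$ is thick.
\item Suppose that $K\neq K_4$ and that $T$ is a thick thread. Then either the ends of $T$ have a common neighbor outside $T$, or $K=K_{3,3}$ and the four threads adjacent to $T$ have length one.
\end{enumerate}
\end{claim}
\begin{proof}
(i) By time reversal, assume that the thread contains $s$. An $s,t$-path that uses one of its edges begins by running along it from $s$ to an end. This part can be replaced by a fixed traversal with earliest arrival. By ($\star$), the thread has no edges outside these fixed traversals.

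(ii) By ($\star$), some temporal $s,t$-path runs from $s$ to $z$ along the first thread, and some temporal $s,t$-path runs from $z$ to $t$ along the second. By Claim~\ref{cl:short}, both traverse the third thread. If that thread has a thin edge $g$, then the first path reaches $z$ by time $\lambda(g)$, and the second leaves $z$ no earlier than $\lambda(g)$. Joining them at $z$ contradicts Claim~\ref{cl:short}.

(iii) The ends of $T$ are not poles, since $K$ is simple and $3$-connected. Suppose that they have no common neighbor outside $T$, and consider the pieces of Lemma~\ref{lem:crossed}. If there are four, each is a single edge or has its interior cut off by two edges. By Claim~\ref{cl:cut} they are paths, which gives the second outcome.

If there are three, say $H_{12}$ is missing. Then each of $H_{11}-y_1$, $H_{21}-x_2-y_1$ and $H_{22}-x_2$ is empty or cut off by two edges. By Claim~\ref{cl:cut}, the only branch vertices are $x,y,x_2,y_1$. So $K=K_4$.
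\end{proof}

Every edge has a non-terminal endpoint, so at least $k$ edges are needed to meet all temporal $s,t$-paths. Theorem~\ref{thm:berman} gives $k$ edge disjoint temporal $s,t$-paths. Two of them, $P$ and $P'$, share an internal vertex. Since degrees are at most~$3$, they share a multiedge. By Claim~\ref{cl:threads}(i), its thread $T$ contains no terminal. Thus $P$ and $P'$ both traverse all of $T$, and $T$ is thick. Let $x,y$ be the ends of $T$. By Claim~\ref{cl:threads}(iii), one of the following cases occurs.

\paragraph{Case 1: $K=K_4$.} Denote the branch vertices by $v_1,\ldots,v_4$. Up to symmetry, the terminals can be placed in three ways.

If one terminal is $v_1$, the other is internal to $v_2v_3$. A temporal $s,t$-path avoiding $v_4$ contradicts Claim~\ref{cl:short}.

If the terminals are internal to $v_1v_2$ and $v_1v_3$, then $v_1v_4$ is thick by Claim~\ref{cl:threads}(ii). The cycle through $v_4,v_2,v_3$ contains no neighbor of $v_1$ except possibly $v_4$. This contradicts (C2).

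Finally, let $s$ be internal to $v_1v_2$ and $t$ to $v_3v_4$, so that $k=2$. Form a bipartite graph by joining $v_i\in\{v_1,v_2\}$ to $v_j\in\{v_3,v_4\}$ when there is a temporal path $(s,v_i,v_j,t)$. Each branch vertex is avoided by a temporal $s,t$-path, and every such path has this form. So no vertex covers all edges of the bipartite graph, which therefore has two disjoint edges. These give two disjoint temporal $s,t$-paths, a contradiction.

\paragraph{Case 2: $K\ne K_4$, and $x,y$ have a common neighbor $u$ outside $T$.} Since $K$ is simple, $u$ is a branch vertex and $xyu$ is a triangle of $K$. In particular $K\neq K_{3,3}$. None of the three threads leaving this triangle lies in a triangle of $K$, because $K$ is $3$-connected and is not $K_4$. By Claim~\ref{cl:threads}(iii), none of them is thick. On each, choose the thin edge closest to the triangle. By Claim~\ref{cl:threads}(i), these three edges cut off a set that contains $T$ and contains no terminal except possibly $u$.

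Two edge disjoint paths cannot both enter and leave this set through three edges. So $u$ is a terminal, and by time reversal we may assume that $u=s$. After $s$ is removed from the set, exactly four edges leave it, two of them being $sx$ and $sy$. Each of $P,P'$ uses two of the four. Hence one of them starts with $sx$ and the other with $sy$.

Fix a multiedge of $T$, and let $a$ be the one with later departure among the two edges that $P$ and $P'$ use there, breaking a tie arbitrarily. Both $sx$ and $sy$ arrive by time $\lambda(a)$. A temporal $s,t$-path through $a$ leaves $T$ from some $z\in\{x,y\}$, no earlier than $\lambda(a)$. Its part up to $z$ can be replaced by the edge $sz$. This contradicts ($\star$) for $a$.

\paragraph{Case 3: $K=K_{3,3}$.} If both terminals are branch vertices, they lie in the same side of $K$. A temporal $s,t$-path avoiding the third vertex of that side contradicts Claim~\ref{cl:short}.

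So one terminal is internal to a thread $R$. Suppose that the other is a branch vertex, or is internal to a thread adjacent to $R$. Then Claim~\ref{cl:threads}(ii) applies to an end of $R$ and gives a thick thread adjacent to $R$. As $R$ has length at least two, this contradicts Claim~\ref{cl:threads}(iii).

Hence the terminals are internal to two disjoint threads, and $k=2$. By Claim~\ref{cl:threads}(i) and (iii), a thick thread is disjoint from both of these, so $T$ is the only one. Name the neighbors $x_1,x_2$ of $x$ and $y_1,y_2$ of $y$ so that $s$ lies on $x_1y_1$ and $t$ on $x_2y_2$. The edges $xx_i$ and $yy_j$ are thin, and each is used by one of $P,P'$. The two paths share no internal vertex outside $T$. Up to their names, therefore,
\[
P=(s,x_1,x,y,y_2,t),\qquad P'=(s,y_1,y,x,x_2,t).
\]
By symmetry, assume that $P$ departs on some multiedge of $T$ no later than $P'$ does. Then $P$ reaches $x$ no later than $P'$ leaves it, so there is a temporal path $P''=(s,x_1,x,x_2,t)$.

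Some temporal $s,t$-path avoids $x$. It has one of the forms
\[
(s,x_1,y_2,t),\quad (s,y_1,x_2,t),\quad (s,y_1,y,y_2,t),\quad (s,x_1,y_2,y,y_1,x_2,t).
\]
The first three are disjoint from $P'$, $P$ and $P''$, respectively. A path of the fourth form reaches $y_2$ by time $\lambda(yy_2)$. It can therefore continue from $y_2$ along $P$, which gives a temporal path of the first form. In all cases $p(s,t)\ge2$.

This contradiction completes the proof of Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:multi}}\label{sec:multi}

Trivially (a) implies (b) and (c).

\begin{proof}[Proof that each of (b) and (c) implies (d)]
Consider an m-subdivision of $\M_i$ in $G$, and let $T$ be its thick $x,y$-path. For $\M_1$, take $P=(s,x,y,t)$, $P'=(s,y,x,t)$ and $Q=(x)$. For the others, take $P=(s,u,x,y,t)$ and $P'=(s,x,y,v,t)$. Let $Q$ be the identified vertex in $\M_2$, and the added edge or path in $\M_3,\ldots,\M_6$. The paths $P,P'$ traverse $T$ on different parallel edges.

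This is a linked pair. The multiedges shared by $P$ and $P'$ are exactly those of $T$, and the detour uses none of them. Lemma~\ref{lem:linked} gives $p^*(s,t)=1<c^*(s,t)$.
\end{proof}

\begin{proof}[Proof that (d) implies (e)]
Suppose that a thick thread $T$ with ends $x,y$ violates (e). Let $H$ be obtained from $U_0$ by deleting the edges and internal vertices of $T$. Let $H'$ be $H$ without the edge $xy$, if there is one. Since $U_0$ has no bridge, $x$ and $y$ lie in the same component of $H$.

We claim that $x$ lies on a cycle of $H'$. Let $x_1,x_2$ be neighbors of $x$ outside $T$. Each edge $xx_i$ lies on a cycle of $U_0$. If neither of these two cycles lies in $H'$, they contain paths of $H'-x$ from $x_1$ and from $x_2$ to $y$, which again gives a cycle of $H'$ through $x$. So $H'$ has a cycle $C_x$ through $x$, and likewise a cycle $C_y$ through $y$.

If some cycle of $H'$ contains both $x$ and $y$, then it forms an m-subdivision of $\M_1$ with $T$. Otherwise $y\notin C_x$ and $x\notin C_y$. Moreover $C_x$ and $C_y$ share at most one vertex, as otherwise their union would be $2$-connected. If they share one, we obtain $\M_2$. If they are disjoint, let $Q$ be a shortest path of $H$ between them. We obtain $\M_3$ if neither end of $Q$ is in $\{x,y\}$, and $\M_4$ if exactly one is. If both are, we obtain $\M_5$ when $Q$ has length at least two. When $Q$ has length one, $T$ has length at least two and we obtain $\M_6$.
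\end{proof}

\begin{proof}[Proof that (e) implies (a)]
Fix $s,t$ and a timing. If $s,t$ lie in different components of $U_0$, then $c^*(s,t)\le1$ and equality holds. Otherwise every $s,t$-path lies in their component of $U_0$. Degrees below refer to $U_0$.

A \emph{terminal segment} is a path of $U_0$ from a terminal to the first subsequent vertex that is a branch vertex or the other terminal. In each segment starting at $s$, keep only the edges of one temporal traversal from $s$ with earliest arrival. In each of the other segments, keep only the edges of one temporal traversal towards $t$ with latest departure. Keep no edge of a segment that has no such traversal. Call the resulting graph $G'$. Every temporal $s,t$-path of $G$ can be turned into one of $G'$ on the same multiedges.

Theorem~\ref{thm:berman} gives a family of edge disjoint temporal $s,t$-paths of $G'$, and a set of equally many edges meeting all temporal $s,t$-paths of $G'$. The multiedges containing these edges meet all temporal $s,t$-paths of $G$. It therefore suffices to show that no two paths of the family share a multiedge.

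Suppose that $P$ and $P'$ do. The multiedge is not in a terminal segment, so it lies in a thread $T$ that contains no terminal. Both paths traverse $T$, so $T$ is thick. By (e), one end $x$ of $T$ has only one neighbor $z$ outside $T$. Thus $x$ has degree~$3$ and is joined to the other end $y$ by an edge not in $T$. Neither path uses this edge, so both use $xz$.

As before, $xz$ lies in a thick thread $T'$ traversed by both paths. Its other end $y'$ differs from $y$, because $P$ contains both $T$ and $T'$. So $x$ has two neighbors outside $T'$. Also $y'$ is not joined to $x$ by an edge outside $T'$, and hence it too has two neighbors outside $T'$. This contradicts (e).
\end{proof}

\section{Proof of Theorem~\ref{thm:rooted}}\label{sec:rooted}

If a linked pair bypasses $z$, take $W=V(G)\setminus\{s,t,z\}$. Lemma~\ref{lem:linked} gives $p_W(s,t)=1<c_W(s,t)$.

Conversely, suppose that no linked pair bypasses a vertex. This property passes to subgraphs. We use induction on the number of non-terminal vertices outside $W$. If there are none, Theorem~\ref{thm:berman} applies. Otherwise, let $z$ be one. Call the sets in the definition of $c_W$ \emph{$W$-cuts}, and put $k=c_W(s,t)$. We must find $k$ paths, so we may delete edges for as long as $c_W(s,t)$ remains~$k$. Hence assume that, for every edge $e$, the graph $G-e$ has a $W$-cut of size less than $k$.

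By induction, there are $k$ edge disjoint temporal $s,t$-paths that share internal vertices only in $W\cup\{z\}$. Let $r$ of them pass through $z$, and call the remaining $k-r$ \emph{ordinary}. If $r\le1$ we are done. Assuming $r\ge2$, we construct a $W$-cut of size less than $k$.

Split the $r$ paths at $z$. Number the initial parts $A_1,\ldots,A_r$ by arrival time at $z$, and the final parts $B_1,\ldots,B_r$ by departure time from $z$. If some $A_i$ and $B_j$ shared a vertex other than $z$, that vertex would serve as $Q$ in a linked pair bypassing $z$. So every $A_iB_j$ is a path. By the numbering, it is temporal when $i\le j$.

Let $a$ be the last edge of $A_r$ and $b$ the first edge of $B_1$. Take $W$-cuts $X$ of $G-a$ and $Y$ of $G-b$, each of size less than $k$. Neither contains $z$, as it would then be a $W$-cut of $G$. The set $X$ meets the $k-1$ paths consisting of the ordinary ones and of $A_iB_i$ for $i<r$. No element of $X$ lies on two of them. So $X$ has exactly one element on each, and none on $A_r$ or $B_r$. Since $X$ also meets $A_iB_r$, its element on $A_iB_i$ lies on $A_i$. With the symmetric argument for $Y$, we obtain:
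\begin{itemize}
\item $X$ consists of one element on each ordinary path and one on each of $A_1,\ldots,A_{r-1}$;
\item $Y$ consists of one element on each ordinary path and one on each of $B_2,\ldots,B_r$;
\item $X\cup Y$ avoids $A_r$ and $B_1$.
\end{itemize}

Delete the edges of $A_r\cup B_1$. Partition the remaining edges into \emph{parts}, placing two edges in the same part if they are connected without passing through $s$, $t$ or $z$. A vertex other than $s,t,z$ is assigned to the part containing its remaining edges, if it has any. Each ordinary path, each $A_i$ with $i<r$, and each $B_j$ with $j>1$ lies within one part.

No part contains both such an $A_i$ and such a $B_j$. Otherwise, let $Q$ be a shortest path in that part between their interiors that avoids $s,t,z$. Then $(A_iB_1,Q,A_rB_j)$ is a linked pair bypassing $z$.

Let $Z$ consist of $z$, the elements of $Y$ in the parts that contain some $A_i$, and the elements of $X$ in all other parts. Apart from $z$, it has exactly one element for each ordinary path. So $|Z|=k-r+1<k$.

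It remains to show that every temporal $s,t$-path $R$ avoiding $z$ meets $Z$. Let $R'$ be the subpath of $R$ that starts just after its last edge in $A_r$, or at $s$ if there is none, and ends just before its next edge in $B_1$, or at $t$ if there is none. Follow $A_r$ to the start of $R'$, then $R'$, and then $B_1$ to $t$. This walk is temporal, whichever way $R$ traverses the two edges just mentioned. It avoids $z$, and hence $a$ and $b$, so it meets both $X$ and $Y$. These meetings occur on $R'$, which lies within one part. Therefore $R'$ meets $Z$.\qed

\section{Mengerian Graphs Recognition}\label{sec:recog}

\begin{proof}[Proof of Theorem~\ref{thm:recog}]
The graph $U(G)$, its multiplicities, its bridges, its blocks and their threads can be computed in linear time. Condition (e) of Theorem~\ref{thm:multi} is then checked directly. For Theorem~\ref{thm:main}, we test (C1) and (C2) in each $2$-connected block $B$ that is not a cycle.

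We compute the SPQR tree of $B$ in linear time~\cite{GM,HT} and use two of its standard properties. First, suppose that $B$ splits at $\{x,y\}$ into at least three parts, counting each component of $B-x-y$ and the edge $xy$ if present. Then $\{x,y\}$ is the vertex set of a P-node whose skeleton has one edge per part. So $x,y$ are poles exactly when they form a P-node with as many edges as each of their degrees. Second, two distinct edges form an edge cut exactly when they are real edges of the same S-node. Call two edges \emph{equivalent} if they are equal or form an edge cut. Equivalent edges lie on the same cycles, and equivalence can now be tested in constant time.

By Lemma~\ref{lem:poles}, (C1) holds if and only if every vertex of degree at least~$4$ belongs to a pair of poles. We reject if this fails.

Now let $T$ be a thick thread with ends $x,y$. If they are poles, then $T$ satisfies (C2). Otherwise, by Lemma~\ref{lem:crossed}, we may reject unless both have degree~$3$ and have neighbors $x_1,x_2$ and $y_1,y_2$ outside $T$. A cycle through $x$ that avoids $y$ contains both $xx_1$ and $xx_2$, and symmetrically for $y$. So $T$ satisfies (C2) if some $x_i$ equals some $y_j$.

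Assume that the four neighbors are distinct. Say that an edge is \emph{marked} if it is equivalent to an edge incident to some $y_j$ of degree~$3$. Say that $x$ is \emph{guarded} if, for some $i$, either $xx_i$ is marked, or $x_i$ has degree~$3$ and its two other edges are marked. Define the same notion for $y$ symmetrically. This can be tested in constant time, and we reject unless both $x$ and $y$ are guarded.

If $x$ is guarded, then every cycle through $x$ that avoids $y$ contains a marked edge, and hence $y_1$ or $y_2$. So a thread that passes the test satisfies (C2).

Conversely, suppose that $B$ satisfies (C1) and (C2), and apply Lemma~\ref{lem:crossed}. If there are four pieces, then $x_1,x_2,y_1,y_2$ have degree~$3$, and the edges of $H_{ij}$ at $x_i$ and at $y_j$ are equivalent. So $x$ and $y$ are guarded. If there are three pieces, say $H_{12}$ is missing. Then $y_1$ and $x_2$ have degree~$3$. The edge $xx_1$ is equivalent to the edge of $H_{11}$ at $y_1$, and $yy_2$ is equivalent to the edge of $H_{22}$ at $x_2$. Again $x$ and $y$ are guarded.

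Each thread takes constant time after the preprocessing, so the total time is $O(n+m)$.
\end{proof}

\end{document}
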